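\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[numbers]{natbib}
\setlist{nolistsep}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NAND}{\operatorname{NAND}}
\newcommand{\Flip}{\textsc{Flip}}
\newcommand{\LexCSP}{\textsc{LexCSP}}
\newcommand{\LLMS}{\textsc{LocalLexMax-4-SAT}}

\title{\bf Resettlement in Matching with Siblings and Initial Enrollments:\\
A Short Proof of PLS-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider daycare markets in which siblings apply jointly and some children
already hold seats. Aziz, Cs\'aji, Sun, and Yokoo proved that such a market
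always has a matching that is non-wasteful and fair by master list and
resettlement. They also proved that finding one is PLS-complete, even with
capacities at most four and priorities that follow the master list up to
initial enrollments.

We give a short proof of this theorem under the same restrictions. The
reduction uses three kinds of daycares and needs no gadgets for testing a
local move, because the feasibility requirement on resettlement performs the
test. The only outside result we use is the PLS-completeness of circuit
\Flip. In particular, we do not need the hardness of lexicographic 4-SAT, on
which the original proof rests.
\end{abstract}

\section{Introduction}

A centralized daycare market has to accommodate families that rank the
placements of several children together, as well as families that seek a
transfer without risking the seats they have. Stable matchings can fail to
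exist in such a market. \citet{ACSY26} therefore keep non-wastefulness and
relax fairness. Under their notion of \emph{fairness by master list and
resettlement} (FMR), a family's envy counts only if everyone it would displace
is lower on a master list and can be sent back to their initial seats. A
non-wasteful FMR matching always exists, but computing one is
PLS-complete~\citep[Theorems~11 and~12]{ACSY26}.

The known hardness proof has two substantial layers. The first is the theorem
of \citet{ScTa25} that \LLMS{} is PLS-complete. The second simulates a variable
flip in a daycare market, using test daycares to certify that the flip is an
improvement. This raises a natural question:
\emph{How much of this machinery does the hardness of resettlement require?}

Two observations allow us to remove most of both layers.

First, resettlement can test the flip. We arrange that every flip, in either
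direction, displaces the family of the flipped variable. That family then
returns to its initial seats, where it behaves as though both of its literals
were false. The return is feasible as long as the clauses that must be
preserved are satisfied by other variables. This is the condition that had to
be tested, so the test daycares and the case distinction between the two
directions disappear.

Second, a family can ask for seats at several clause daycares at once, so it
can represent a conjunction of clauses as easily as a single clause. For
conjunctions, the hardness of lexicographic local search follows in a few lines
from Krentel's two-circuit construction. We include that proof.

Table~\ref{tab:comparison} compares the two arguments. Ours also gives the
existence and PLS-hardness results for the stronger, dominance-based fairness
notion~\citep[Theorems~13 and~15]{ACSY26}. We do not revisit the NP- and
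coNP-completeness results of that paper.

\begin{table}[tb]
\centering
\caption{The two proofs of PLS-hardness.}
\label{tab:comparison}
\begin{tabular}{lll}
\toprule
 & \textbf{Aziz et al.} & \textbf{This paper}\\
\midrule
Hardness result assumed & \LLMS & \Flip\\
Kinds of daycares & eleven & three\\
Test daycares & pivot and preservation & none\\
Flips $0\to1$ and $1\to0$ & separate cases & one case\\
Largest capacity & four & four\\
\bottomrule
\end{tabular}
\end{table}

\section{Literature}

\paragraph{Matching with siblings and resettlement.}
The model, the fairness notions, the theorem, and the potential argument in
Proposition~\ref{prop:membership} are due to \citet{ACSY26}, whose proof is the
only earlier one we know. We also keep the outline of their reduction:
variable families with three assignments, clause daycares that count false
literals, marker daycares, and temporary transition assignments. What is new is
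the symmetric design of the assignments, which makes their tests unnecessary,
and the use of conjunctions.

\paragraph{Local search with lexicographic objectives.}
\citet{JPY88} defined PLS and proved \Flip{} complete for it. The construction
in our Lemma~\ref{lem:source}, with two copies of a circuit and a selector, is
that of \citet{Kren89}, in the form presented by
\citet[Section~4.1]{ScTa25}. Scheder and Tantow point out that it does not give
lexicographic clause weights, since the two clauses for an output bit need
equal weight. They overcome this in two further stages, which introduce an
output register with double flips and then simulate double flips by single
ones. We may treat those two clauses as one constraint, so we need neither
stage.

\section{Model}

An instance consists of children partitioned into families, and daycares $d$
with capacities $Q_d$. A \emph{contract} is an available child--daycare pair. A
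\emph{matching} $Y$ is a set of contracts with at most one for each child. It
is \emph{feasible} if no daycare \emph{overflows}, that is, has more than $Q_d$
contracts. The \emph{assignment} $Y_f$ of a family $f$ consists of its
children's contracts, and $Y_G=\bigcup_{g\in G}Y_g$ for a set $G$ of families.
A feasible matching $\omega$, the \emph{initial enrollment}, is given. The
children it places at $d$ are the \emph{incumbents} of $d$.

Each family has a strict preference $\succ_f$ over its assignments. As in the
local-search results of \citep{ACSY26}, the input lists all assignments
$W\succeq_f\omega_f$ in order, and family size is unrestricted. A feasible
matching is \emph{individually rational} if every family holds an assignment
from its list.

Each daycare finds all its contracts acceptable and ranks them strictly, with
incumbents first. For a set $Z$ of contracts, $\Ch(Z)$ retains the $Q_d$
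highest-ranked contracts at each daycare $d$, or all of them if there are
fewer. The remaining contracts are \emph{rejected}. Finally, the instance
includes a strict \emph{master list} $\rhd$ over families. Priorities are
\emph{master-list consistent up to initial enrollments} if every daycare orders
its non-incumbents according to the positions of their families in $\rhd$.

\section{Properties}

Moving a family $f$ to an assignment $W$, and resettling a set $G$ of other
families, turns $Y$ into
\[
Y[f,W,G]=\bigl(Y\setminus(Y_f\cup Y_G)\bigr)\cup W\cup\omega_G .
\]

\begin{definition}[Non-wastefulness and FMR]
\label{def:fmr}
Let $Y$ be individually rational and let $W\succ_f Y_f$. Put
$Z=(Y\setminus Y_f)\cup W$, and let $G$ be the set of families with a contract
in $Z\setminus\Ch(Z)$. The pair $(f,W)$ is an \emph{improvement} if
\begin{enumerate}[label=(\arabic*)]
\item $W\subseteq\Ch(Z)$;
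\item $f\rhd g$ for all $g\in G$; and
\item $Y[f,W,G]$ is feasible.
\end{enumerate}
The matching $Y$ is \emph{non-wasteful} if it has no improvement with
$G=\emptyset$, and \emph{FMR} if it has no improvement with $G\neq\emptyset$.
\end{definition}

Note that $(f,W)$ is an improvement with $G=\emptyset$ exactly when $Z$ is
feasible.

\begin{proposition}
\label{prop:membership}
A non-wasteful FMR matching always exists, and the problem of finding one is in
PLS.
\end{proposition}

\begin{proof}
For an individually rational matching, record the position of each family's
assignment, counted from the bottom of its list. Arrange these positions in
master-list order and read them as the digits of a number $\Phi$, in a base
larger than every list length. An improvement $(f,W)$ leads to the individually
rational matching $Y[f,W,G]$. It raises the digit of $f$ and, by~(2), changes
no earlier digit, so it increases $\Phi$.

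Take $\omega$ as the starting solution and the results of improvements as
neighbors. Both $\Phi$ and the neighbors can be computed in polynomial time,
since there is at most one neighbor for each listed assignment. The local
maxima of $\Phi$ are exactly the non-wasteful FMR matchings.
\end{proof}

\section{Computational Complexity of FMR}

To prove PLS-hardness, we must map instances of a PLS-hard problem to markets,
and map every non-wasteful FMR matching back to a solution, both in polynomial
time.

\subsection{Source Problem}

We use one known result. Given a Boolean circuit
$\Gamma\colon\{0,1\}^n\to\{0,1\}^p$, the problem \Flip{} asks for an input $z$
such that changing one bit of $z$ cannot increase $\Gamma(z)$
lexicographically. This problem is PLS-complete~\citep{JPY88}. (Its maximizing
and minimizing versions differ by negating the outputs.)

A \emph{clause} is a disjunction of one to four literals on distinct variables,
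and a \emph{constraint} is a conjunction of clauses. Given constraints
$K_1,\dots,K_k$ and a truth assignment $\alpha$, let
$\val(\alpha)=(\alpha(K_1),\dots,\alpha(K_k))\in\{0,1\}^k$. The problem
\LexCSP{} asks for a \emph{locally optimal} $\alpha$, meaning that no flip of
one variable increases $\val(\alpha)$ lexicographically. The special case in
which each constraint is one clause is \LLMS.

\begin{lemma}
\label{lem:source}
\LexCSP{} is PLS-hard.
\end{lemma}

\begin{proof}
Given a \Flip{} instance $\Gamma$, let $N(z)$ be the string at Hamming distance
one from $z$ with the largest value of $\Gamma$, breaking ties by index. It
suffices to find $z$ with $\Gamma(N(z))\le_{\rm lex}\Gamma(z)$. Build a NAND
circuit of polynomial size with input nodes $z_1,\dots,z_n$, in which nodes
$o_1,\dots,o_p$ carry $\Gamma(z)$ and nodes $y_1,\dots,y_n$ carry $N(z)$.

Introduce a selector variable $s$, and two variables $u^0,u^1$ for every node
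$u$. List the following constraints in the order shown, taking gates in
topological order:
\begin{align*}
\text{(C1)}&& g^{s}&=\NAND(a^{s},b^{s})
   &&\text{for each gate $g$ with inputs $a,b$;}\\
\text{(C2)}&& o_h^{s}&=1 &&\text{for } h=1,\dots,p;\\
\text{(C3)}&& z_j^{1-s}&=y_j^{s} &&\text{for } j=1,\dots,n;\\
\text{(C4)}&& g^{1-s}&=\NAND(a^{1-s},b^{1-s})
   &&\text{for each gate $g$ with inputs $a,b$.}
\end{align*}
Each of these has the form $(s=0\to P_0)\wedge(s=1\to P_1)$, where each $P_t$
involves at most three variables. It is therefore a conjunction of at most
sixteen clauses, each with at most four literals.

Consider a locally optimal truth assignment. If a constraint in (C1), (C3), or
(C4) were false, flipping the variable on its left-hand side would make it
true. For the current value of $s$, no earlier constraint depends on that
variable, so $\val$ would increase. All these constraints therefore hold. This
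means that copy $s$ evaluates the circuit on some input $z$, and copy $1-s$
evaluates it on $N(z)$. Flipping $s$ then keeps (C1) true and changes the truth
values of (C2) from $\Gamma(z)$ to $\Gamma(N(z))$. By local optimality,
$\Gamma(N(z))\le_{\rm lex}\Gamma(z)$.
\end{proof}

\subsection{Construction}

Fix a \LexCSP{} instance $K_1,\dots,K_k$. Clauses that belong to different
constraints are regarded as distinct. Every family below has one child for each
daycare named in its list, and that child has a contract with that daycare
only. We can thus write an assignment as the set of daycares that the family
\emph{attends}.

\paragraph{Daycares.}
There is a \emph{clause daycare} $d_C$ of capacity $|C|$ for each clause $C$, a
\emph{marker daycare} $m_i$ of capacity one for each constraint $K_i$, and a
\emph{literal daycare} $r_\ell$ of capacity one for each literal $\ell$. Write
$D_\ell=\{d_C:\ell\in C\}$.

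\paragraph{Variable families.}
For each variable $x$, the family $V_x$ has the list
$A_x\succ A_{\neg x}\succ\omega_{V_x}$, where
\[
A_\ell=D_{\neg\ell}\cup\{r_\ell\},
\qquad
\omega_{V_x}=D_x\cup D_{\neg x}.
\]
The assignment $A_\ell$ declares $\ell$ true. It gives up the initial seats at
the clauses that $\ell$ satisfies.

\paragraph{Constraint families.}
For each constraint $K_i$, the family $F_i$ ranks $S_i$ first. Next come the
\emph{transitions} $T_{i,\ell}$, one for each literal $\ell$, in any order.
Last is $\omega_{F_i}=\emptyset$. Here
\[
S_i=\{d_C:C\in K_i\}\cup\{m_i\},
\qquad
T_{i,\ell}=(S_i\setminus D_\ell)\cup\{r_{\neg\ell}\}\cup\{m_{i+1},\dots,m_k\}.
\]
The assignment $S_i$ declares $K_i$ true. The transition $T_{i,\ell}$ forces
$\ell$ to become true and evicts all later constraint families.

\paragraph{Master list and priorities.}
The master list is $F_1\rhd\dots\rhd F_k$, followed by the variable families in
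any order. Every daycare ranks its incumbents first and otherwise follows the
master list.

\subsection{Correctness}

Only $|C|+1$ families can attend $d_C$: the families of the variables in $C$,
and the family of the constraint containing $C$. Hence
\begin{equation}
\label{eq:overflow}
\text{$d_C$ overflows if and only if all $|C|+1$ of these families attend it.}
\end{equation}
In particular, $\omega$ is feasible. We first show that non-wastefulness rules
out undecided variables and transitions.

\begin{lemma}
\label{lem:structure}
In a non-wasteful matching, each $V_x$ holds $A_x$ or $A_{\neg x}$, and each
$F_i$ holds $S_i$ or $\emptyset$.
\end{lemma}

\begin{proof}
Every transition contains $m_k$, so at most one transition is held. If $V_x$
held $\omega_{V_x}$, then $r_\ell$ would be vacant for some
$\ell\in\{x,\neg x\}$. Moving to $A_\ell$ requires no other new seat, so the
matching would be wasteful.

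Suppose that $F_i$ holds $T_{i,\ell}$, and let $x$ be the variable of $\ell$.
Since $F_i$ occupies $r_{\neg\ell}$, the family $V_x$ holds $A_\ell$ and
attends no daycare in $D_\ell$. As $S_i\setminus T_{i,\ell}\subseteq D_\ell$,
it follows from~\eqref{eq:overflow} that $F_i$ can move to $S_i$ without
causing an overflow. Again the matching would be wasteful.
\end{proof}

A non-wasteful matching $Y$ thus defines a truth assignment $\alpha_Y$, in which
$\ell$ is true when its variable family holds $A_\ell$. A variable family
attends $d_C$ exactly when it has a false literal in $C$.
By~\eqref{eq:overflow},
\begin{equation}
\label{eq:sound}
\text{if $F_i$ holds $S_i$, then $\alpha_Y$ satisfies $K_i$.}
\end{equation}

\begin{lemma}
\label{lem:flip}
If $Y$ is non-wasteful and $\alpha_Y$ is not locally optimal, then $Y$ is not
FMR.
\end{lemma}

\begin{proof}
Suppose that flipping $x$ turns $\alpha=\alpha_Y$ into $\alpha'$ with
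$\val(\alpha')>_{\rm lex}\val(\alpha)$. Let $\ell$ be the literal of $x$ that
becomes true, and let $K_i$ be the first constraint whose value changes. Then
$V_x$ holds $A_{\neg\ell}$. Moreover, $K_i$ changes from false to true, so
$F_i$ holds $\emptyset$ by~\eqref{eq:sound} and Lemma~\ref{lem:structure}. We
show that $(F_i,T_{i,\ell})$ is an improvement with $G\ne\emptyset$.

Call a clause $C$ \emph{safe} if $\alpha$ satisfies it through a variable other
than $x$. The family of that variable does not attend $d_C$, so
by~\eqref{eq:overflow} no move of $V_x$ or of the constraint families can make
$d_C$ overflow. The following clauses are safe.
\begin{enumerate}[label=(\alph*)]
\item The clauses of $K_i$ that do not contain $\ell$. Indeed, $\alpha'$
satisfies them, and cannot do so through $x$.
\item The clauses of $K_h$, where $h<i$ and $F_h$ holds $S_h$. Indeed, both
$\alpha$ and $\alpha'$ satisfy them, by~\eqref{eq:sound} and the choice of $i$,
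and $x$ cannot satisfy the same clause under both of its values.
\end{enumerate}

Add $T_{i,\ell}$ to $Y$. By~(a), no clause daycare overflows. The overflows
occur at $r_{\neg\ell}$, which $V_x$ attends, and at those $m_j$ with $j>i$ for
which $F_j$ holds $S_j$. These daycares have no incumbents, and $F_i$ precedes
their occupants in the master list. All of $T_{i,\ell}$ is therefore accepted,
and the rejected families are
\[
G=\{V_x\}\cup\{F_j: j>i,\ Y_{F_j}=S_j\}.
\]
This gives conditions (1) and (2) of Definition~\ref{def:fmr}.

Now resettle $G$. Initial assignments contain no literal or marker daycares, so
none of these overflows any longer. Every $F_j$ with $j>i$ now holds
$\emptyset$. Hence a clause daycare attended by a constraint family belongs to
a clause of type (a) or (b), and does not overflow. By~\eqref{eq:overflow}, no
other clause daycare overflows either. This gives condition~(3).
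\end{proof}

\begin{theorem}[\citet{ACSY26}]
\label{thm:main}
It is PLS-complete to compute a feasible, individually rational matching that
is non-wasteful and FMR. This remains true when all capacities are at most four
and priorities are master-list consistent up to initial enrollments.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:membership} gives membership. The market above can be
built in polynomial time and obeys both restrictions. By Lemma~\ref{lem:flip},
the map $Y\mapsto\alpha_Y$ sends every non-wasteful FMR matching to a solution
of \LexCSP, which is PLS-hard by Lemma~\ref{lem:source}.
\end{proof}

\paragraph{Dependence on family size.}
For a \LLMS{} formula in which each variable occurs at most $\Delta$ times, the
reduction of \citep{ACSY26} has families of size at most
$3\Delta^2+8\Delta+14$. Ours can be trimmed to give a linear bound. Keep
$T_{i,\ell}$ only if $\ell$ occurs in $K_i$, and keep a marker $m_j$ in it only
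if $K_j$ contains the variable $x$ of $\ell$. Two transitions on $x$ still
share the marker of the last constraint containing $x$, which is all that
Lemma~\ref{lem:structure} needs. In Lemma~\ref{lem:flip}, the literal $\ell$
does occur in $K_i$. A later family that is no longer evicted from $S_j$ has a
true constraint that does not contain $x$, so its clauses are safe. A variable
family now has at most $\Delta+2$ children. A constraint family names one
clause daycare, at most four literal daycares, and at most $1+4(\Delta-1)$
markers, so it has at most $4\Delta+2$ children.

\subsection{Dominance-based Displacement}

The stronger fairness notion of \citep{ACSY26} lets the envious family choose
whom to displace. Say that an assignment $W$ of $f$ \emph{dominates} another
family $g$ at $Y$ if some contract of $W$ outranks a contract of $Y_g$ at the
same daycare.

\begin{definition}[Strong FMR]
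An individually rational matching $Y$ is \emph{SFMR} if there are no family
$f$, assignment $W\succ_fY_f$, and nonempty set $G$ of families dominated by
$W$ such that $W\subseteq\Ch\bigl((Y\setminus(Y_f\cup Y_G))\cup W\bigr)$,
$f\rhd g$ for all $g\in G$, and $Y[f,W,G]$ is feasible.
\end{definition}

\begin{corollary}[\citet{ACSY26}]
A non-wasteful SFMR matching always exists. Finding one is PLS-hard under the
restrictions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Passing to $Y[f,W,G]$ again increases $\Phi$, so an individually rational
matching that maximizes $\Phi$ is non-wasteful and SFMR. For hardness, consider
the improvement found in Lemma~\ref{lem:flip}. Each family in $G$ is dominated
by $T_{i,\ell}$ at a literal or marker daycare. Nothing is rejected from
$(Y\setminus Y_G)\cup T_{i,\ell}$, because it is a subset of the feasible
matching $Y[F_i,T_{i,\ell},G]$. The same move thus violates SFMR. Hence
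$\alpha_Y$ is locally optimal whenever $Y$ is non-wasteful and SFMR.
\end{proof}

\section{Conclusion}

We have derived the PLS-completeness of computing a non-wasteful FMR matching
from \Flip{} by a short argument. The reduction shows where the difficulty
comes from: requiring that displaced families can return to their initial seats
is already enough to check a local move. Our proof, like the original one, uses
large families and daycares of capacity four. It leaves open whether the problem
stays hard for families of bounded size or for smaller capacities.

\end{document}
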